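\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Z}{\mathbb{Z}}

\title[Edge-preserving maps]{On edge-preserving maps between ideal triangulation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider maps between ideal triangulation graphs (flip graphs) which are only assumed to send edges to edges. We prove that if a marked surface $S$, orientable or not, is made of at least five triangles, then every such map $T(S)\to T(S')$ is induced by an embedding of $S$ in $S'$. Among the surfaces made of three or four triangles, exactly nine admit other maps, and exactly two admit other injective maps. We also show that the rigidity is already carried by an explicit subgraph of quadratic size which does not depend on $S'$. When $S$ has no boundary, this subgraph lies in a ball of radius three, and this radius is optimal.
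\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{surface} is compact and connected. It may be non-orientable and may have boundary. It carries a finite non-empty set of marked points which meets every boundary component, and we assume that it can be cut into triangles with vertices at these points. Interior marked points are called \emph{punctures}. The \emph{extended mapping class group} $\Mod^*(S)$ consists of the homeomorphisms of $S$ preserving the marked set, up to isotopy relative to that set.

By an \emph{arc} we mean the isotopy class of a simple path between marked points, otherwise disjoint from the marked points and from the boundary, which is homotopic neither to a point nor to a boundary segment. A \emph{triangulation} is a maximal set of arcs with disjoint interiors. If $S$ has $p$ punctures and $q$ marked points on its boundary, every triangulation has
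\[N(S)=2p+q-2\chi(S)\]
triangles, where $\chi(S)$ is the Euler characteristic of the compact surface. An \emph{elementary move} replaces one arc of a triangulation by a different arc. The \emph{ideal triangulation graph} $T(S)$ has the triangulations as vertices and the elementary moves as edges.

A map of graphs is \emph{edge-preserving} if it sends adjacent vertices to adjacent, and therefore distinct, vertices. It need not be injective, even locally. Such maps arise from topology as follows. Let $\mu$ be a set of disjoint arcs on a surface $S'$. Suppose that, after cutting $S'$ along $\mu$, one component is identified with $S$ by a homeomorphism $h$ and all the others are triangles. Then $\Delta\mapsto h(\Delta)\cup\mu$ is an injective edge-preserving map $T(S)\to T(S')$. We call a map of this form \emph{geometric}. Our main result is the following.

\begin{theorem}\label{th:main}
Let $S$ be a surface with $N(S)\geq 5$ and let $S'$ be any surface. Then every edge-preserving map $T(S)\to T(S')$ is geometric.
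\end{theorem}

Korkmaz and Papadopoulos \cite{KP} proved that $\mathrm{Aut}(T(S))=\Mod^*(S)$ when $S$ is orientable, has no boundary, and satisfies $N(S)\geq4$. Aramayona, Koberda and Parlier \cite{AKP} proved that every \emph{injective} edge-preserving map $T(S)\to T(S')$ is geometric, provided that both surfaces are orientable and that $S$ does not embed in the sphere with at most four punctures or in the torus with at most two. They left the excluded surfaces largely open. Theorem \ref{th:main} removes both injectivity and orientability. For curve graphs, injectivity was removed by Hern\'andez Hern\'andez \cite{HH} and Irmak \cite{Irmak}.

The arguments of \cite{KP,AKP} rest on the fact that an injective map preserves cycles of lengths four and five. An edge-preserving map still preserves those of length five, but it may fold those of length four. The main point of our proof is that no such folding is possible once $S$ contains five triangles. We then rebuild the embedding of $S$ directly from a single triangulation, so that the rigidity of the arc complex \cite{IM,Disarlo}, which is used in \cite{KP,AKP}, is not needed.

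Folding does occur on smaller surfaces, and we determine exactly when. Consider the following two lists.
\begin{enumerate}[(A)]
\item The triangle with one puncture; the monogon with two punctures.
\item The hexagon; the quadrilateral with one puncture; the digon with two punctures; the sphere with four punctures; the annulus with two marked points on each boundary component; the torus with one boundary component and two marked points, both on the boundary; the torus with two punctures.
\end{enumerate}
The surfaces in (A) have three triangles and those in (B) have four.

\begin{theorem}\label{th:small}
Let $S$ be a surface with $N(S)\geq3$.
\begin{enumerate}
\item If $S$ is in neither list, then for every $S'$ every edge-preserving map $T(S)\to T(S')$ is geometric.
\item If $S$ is in list {\rm(B)}, then for every $S'$ every locally injective edge-preserving map $T(S)\to T(S')$ is geometric, but for some $S'$ there is an edge-preserving map which is not injective.
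\item If $S$ is in list {\rm(A)}, then for some $S'$ there is an injective edge-preserving map $T(S)\to T(S')$ which is not geometric.
\end{enumerate}
\end{theorem}

This settles the cases left open in \cite{AKP} that have at least three triangles. We do not treat surfaces with $N(S)\leq2$, whose graphs have no cycles of length four or five. These include the sphere with three punctures and the torus with one puncture, for which $T(S)$ is a tree and can be mapped onto a single edge.

Theorem \ref{th:main} has the following consequence for self-maps.

\begin{corollary}\label{cor:end}
If $N(S)\geq5$, then every edge-preserving map $T(S)\to T(S)$ is an automorphism, induced by a unique element of $\Mod^*(S)$.
\end{corollary}

\begin{proof}
The map is geometric, and counting arcs shows that $\mu$ is empty. So the map is induced by a homeomorphism. For uniqueness, let $h$ act trivially on $T(S)$, and take a triangulation $\Delta$ whose dual graph is simple (Lemma \ref{lem:reduced}). Since $h$ fixes $\Delta$ and its neighbours, it fixes every arc of $\Delta$. It therefore preserves every triangle bordered by at least two arcs, together with each of its sides. By connectedness the same holds for all triangles, and $h$ is isotopic to the identity.
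\end{proof}

Among the surfaces of \cite{KP}, the corollary leaves out the sphere with four punctures and the torus with two punctures. For both of them it is false, as we show in Section \ref{sec:small}.

Finally, we give a finite form of Theorem \ref{th:main}. Shinkle \cite{Shinkle} proved that for most pairs $(S,S')$ of orientable surfaces there is a finite subgraph of $T(S)$ on which every injective map to $T(S')$ extends uniquely to an injective map of $T(S)$. Her subgraph is obtained by a compactness argument; it depends on $S'$ and comes with no bound on its size. Let us call a subgraph $X\subset T(S)$ \emph{rigid} if, for every surface $S'$, every edge-preserving map $X\to T(S')$ is the restriction of a unique geometric map.

\begin{theorem}\label{th:finite}
If $N=N(S)\geq5$, then $T(S)$ has a rigid subgraph with $O(N^2)$ vertices contained in a ball of radius $5$. If $S$ has no boundary, the radius can be lowered to $3$. In that case it cannot be lowered to $2$, even if only injective maps are considered.
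\end{theorem}

We do not know the optimal radius for surfaces with boundary.

\section{Squares, pentagons and prisms in $T(S)$}

We use two standard facts. The graph $T(S)$ is connected \cite{Hatcher}. The triangulations containing a given set $\mu$ of arcs span a subgraph $T_\mu$, which is the Cartesian product of the triangulation graphs of the components of $S$ cut along $\mu$.

The \emph{dual graph} $\Gamma=\Gamma(\Delta)$ of a triangulation has one vertex for each triangle and one edge for each arc, and we identify arcs with edges of $\Gamma$. This graph is connected and has valency at most three. An arc $a\in\Delta$ is \emph{exchangeable} if an elementary move can be performed on it, which happens exactly when $a$ is not a loop of $\Gamma$. The two triangles along $a$ then form a quadrilateral $Q_a$, some of whose sides may be identified in $S$. Changing its diagonal gives a triangulation $\Delta_a$. No triangulation contains both diagonals. More generally, a subtree of $\Gamma$ with $k$ vertices determines a $(k+2)$-gon $P$ and a copy of $T(P)$ in $T(S)$ passing through $\Delta$.

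For distinct exchangeable arcs $a,b\in\Delta$, let $m_\Delta(a,b)$ be the number of triangles adjacent to both. There are three possibilities for the graph $T_{\Delta\setminus\{a,b\}}$.
\begin{itemize}
\item If $m_\Delta(a,b)=0$, it is a cycle of length four, called a \emph{square}.
\item If $m_\Delta(a,b)=1$, it is a cycle of length five, called a \emph{pentagon}.
\item If $m_\Delta(a,b)=2$, the two triangles glued along $a$ and $b$ form an annulus, a M\"obius band or a punctured digon. The graph is respectively a line, a path with four vertices or a path with three vertices.
\end{itemize}
In the first two cases we write $C_\Delta(a,b)$ for the cycle. Along it, the vertex following $\Delta$ and $\Delta_b$ is $(\Delta_b)_a$.

For orientable surfaces the next lemma is in \cite[Section 2]{KP} and \cite[Section 3]{Shinkle}.

\begin{lemma}\label{lem:cycles}
The graph $T(S)$ has no cycle of length three. A cycle of length four or five passing successively through $\Delta_a,\Delta,\Delta_b$ is equal to $C_\Delta(a,b)$. In particular, a path with two edges lies on at most one such cycle.
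\end{lemma}

\begin{proof}
Take a cycle of length $n\leq5$ through $\Delta_a,\Delta,\Delta_b$, and let $k$ be the number of arcs of $\Delta$ that are missing from at least one of its vertices. As we go around the cycle, each of these arcs is removed at some step and restored at another. No step both removes an arc of $\Delta$ and inserts one, so $2k\leq n$. Since $a$ and $b$ are among these arcs, we get $k=2$ and $n\geq4$, and the cycle lies in $T_{\Delta\setminus\{a,b\}}$.
\end{proof}

In the rest of this section $f$ is an edge-preserving map from a subgraph of $T(S)$ to $T(S')$. Following \cite{KP}, we write
\[f_\Delta(a)=f(\Delta)-f(\Delta_a)\]
for the arc of $f(\Delta)$ which is not in $f(\Delta_a)$. It is exchangeable in $f(\Delta)$. The map $f$ is injective on every pentagon of its domain, because identifying two non-adjacent vertices of a pentagon creates a cycle of length three. We say that $f$ \emph{collapses} a square if it is not injective on it, that is, if it identifies two opposite vertices.

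\begin{lemma}\label{lem:transport}
Suppose that $f$ is defined and injective on $C_\Delta(a,b)$. Then $f_\Delta(a)\neq f_\Delta(b)$, and
\[m_{f(\Delta)}\bigl(f_\Delta(a),f_\Delta(b)\bigr)=m_\Delta(a,b),\qquad f_{\Delta_b}(a)=f_\Delta(a).\]
\end{lemma}

\begin{proof}
The image of $C_\Delta(a,b)$ is a cycle of the same length, so by Lemma \ref{lem:cycles} it is $C_{f(\Delta)}(f_\Delta(a),f_\Delta(b))$. Both formulas follow.
\end{proof}

By a \emph{triple} we mean three distinct exchangeable arcs $(a,b,c)$ of $\Delta$ with $m_\Delta(a,b)=m_\Delta(b,c)=1$. Each of $a$ and $c$ then occurs exactly once as a side of $Q_b$. The triple is a \emph{star} if these two sides belong to the same triangle of $Q_b$, a \emph{fan} if they meet at an endpoint of $b$, and a \emph{zigzag} if they are opposite. The move on $b$ leaves the triangles outside $Q_b$ unchanged, so
\begin{equation}\label{eq:type}
m_{\Delta_b}(a,c)-m_\Delta(a,c)=
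\begin{cases}-1&\text{for a star,}\\ \phantom{-}0&\text{for a zigzag,}\\ \phantom{-}1&\text{for a fan.}\end{cases}
\end{equation}
Combining this with Lemma \ref{lem:transport} gives the following.

\begin{lemma}\label{lem:type}
Let $(a,b,c)$ be a triple with $m_\Delta(a,c)\leq1$ and $m_{\Delta_b}(a,c)\leq1$. If $f$ is defined and injective on each of $C_\Delta(a,b)$, $C_\Delta(b,c)$, $C_\Delta(a,c)$ and $C_{\Delta_b}(a,c)$, then $(f_\Delta(a),f_\Delta(b),f_\Delta(c))$ is a triple of the same type as $(a,b,c)$. \qed
\end{lemma}

We now study how a square can be collapsed. Suppose that $m_\Delta(a,c)=0$ and that an arc $b$ is a side of both $Q_a$ and $Q_c$. Each diagonal of these quadrilaterals meets the side $b$ at one endpoint, and changing the diagonal changes the endpoint. So $b$ and the two diagonals form a fan at two opposite vertices of $C_\Delta(a,c)$, and a zigzag at the other two. We call these the \emph{fan vertices} and the \emph{zigzag vertices} of the square with respect to $b$.

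\begin{lemma}\label{lem:hexagon}
In this situation, let $H$ be the $6$-gon obtained by gluing $Q_a$ to $Q_c$ along $b$. If $f$ is defined on $T(H)$, then it takes distinct values at the two zigzag vertices.
\end{lemma}

\begin{proof}
We may assume that $\Delta$ is a fan vertex, so that the zigzag vertices are $\Delta_a$ and $\Delta_c$. By \eqref{eq:type}, $m_{\Delta_b}(a,c)=1$. Lemma \ref{lem:transport}, applied to three pentagons, gives
$f_\Delta(a)=f_{\Delta_b}(a)\neq f_{\Delta_b}(c)=f_\Delta(c)$.
\end{proof}

If $m_\Delta(a,b)=1$ and $m_\Delta(a,c)=m_\Delta(b,c)=0$, we call $T_{\Delta\setminus\{a,b,c\}}$ a \emph{prism}. It consists of two pentagons $(P_i)$ and $(P'_i)$, indexed by $i\in\Z/5$, and of the edges $P_iP'_i$. It has five squares, among which are $C_\Delta(a,c)$ and $C_\Delta(b,c)$.

\begin{lemma}\label{lem:prism}
Suppose that $f$ is defined on a prism and collapses one of its squares. Then there is $\varepsilon=\pm1$ such that $f(P'_i)=f(P_{i+\varepsilon})$ for all $i$. In particular, $f$ collapses all five squares.
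\end{lemma}

\begin{proof}
By hypothesis $f(P'_i)=f(P_{i+\varepsilon})$ for some $i$ and some $\varepsilon$. The path $f(P_{i-\varepsilon}),f(P_i),f(P_{i+\varepsilon})$ lies on a pentagon, hence on no square. Thus $f(P_i)$ is the only common neighbour of its two ends. But $f(P'_{i-\varepsilon})$ is adjacent to $f(P_{i-\varepsilon})$ and to $f(P'_i)=f(P_{i+\varepsilon})$. Therefore $f(P'_{i-\varepsilon})=f(P_i)$, and we can repeat the argument.
\end{proof}

When $N(S)\geq5$, let $Y(\Delta)$ be the union of the prisms through $\Delta$ and of the graphs $T(P)$, where $P$ runs over the $7$-gons given by the subtrees of $\Gamma(\Delta)$ with five vertices.

\begin{proposition}\label{prop:nocollapse}
If $N(S)\geq5$ and $f$ is defined on $Y(\Delta)$, then $f$ collapses no square through $\Delta$.
\end{proposition}

\begin{proof}
Let $C_\Delta(a,c)$ be a square. We use induction on the distance $\delta\geq1$ between the edges $a$ and $c$ in $\Gamma$.

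Suppose that $\delta=1$, so that $Q_a$ and $Q_c$ have a common side $e$. Since $N(S)\geq5$, a fifth triangle is attached to one of them, say to $Q_a$. Together with $Q_a$ it forms a $5$-gon $\Pi$. Number the vertices of $\Pi$ from $1$ to $5$ so that $e$ is the side $51$. The $7$-gon obtained by gluing $\Pi$ to $Q_c$ along $e$ is one of those used in $Y(\Delta)$, and its triangulations containing $e$ form a prism.

Write $(v,w)$, with $v\in\Z/5$ and $w\in\{1,5\}$, for the vertex of this prism in which both diagonals of $\Pi$ issue from $v$ and the diagonal of $Q_c$ meets $e$ at $w$. The neighbours of $(v,w)$ in its pentagon are $(v\pm2,w)$. If $C_\Delta(a,c)$ is collapsed, Lemma \ref{lem:prism} gives $\eta=\pm2$ such that
\[f(v,1)=f(v+\eta,5)\qquad\text{for all }v.\]
Now apply Lemma \ref{lem:hexagon}, with respect to $e$, to two squares of the prism. In the square of triangulations containing the diagonal $13$, the zigzag vertices are $(3,1)$ and $(1,5)$, so $\eta\neq-2$. In the square of triangulations containing the diagonal $24$, they are $(2,1)$ and $(4,5)$, so $\eta\neq2$. This is a contradiction.

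If $\delta>1$, let $b$ be the first edge of a shortest path from $a$ to $c$ in $\Gamma$. The arcs $a,b,c$ define a prism. Its square $C_\Delta(b,c)$ is not collapsed, by induction. By Lemma \ref{lem:prism}, neither is $C_\Delta(a,c)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We first show that a map which collapses no square is determined by its values near one vertex. The next proposition adapts \cite[Proposition 3.1]{KP}; the detour used in its second step is modelled on \cite[Section 2]{AKP}.

\begin{proposition}\label{prop:well}
Suppose that $N(S)\geq3$ and that $f:T(S)\to T(S')$ is edge-preserving and collapses no square. Every arc $b$ is exchangeable in some triangulation $\Delta$, and the arc $\widetilde f(b)=f_\Delta(b)$ does not depend on the choice of $\Delta$.
\end{proposition}

\begin{proof}
\emph{Step 1. The triangulations in which $b$ is exchangeable span a non-empty connected graph.}
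If $b$ is not exchangeable in $\Delta\in T_{\{b\}}$, then it forms two sides of one triangle. The third side $b^*$ of this triangle is a bridge of $\Gamma$, and $b$ is exchangeable in $\Delta^+:=\Delta_{b^*}$. If $b$ is exchangeable in $\Delta$, we put $\Delta^+=\Delta$.

Since $T_{\{b\}}$ is connected, it suffices to join $\Delta^+$ to $(\Delta_c)^+$ for $c\neq b$, and we may assume that $b$ is not exchangeable in $\Delta$. If $c=b^*$, the two triangulations are equal. Otherwise $m_\Delta(b^*,c)\leq1$, since $b^*$ is a bridge. The only vertices of $C_\Delta(b^*,c)$ containing $b^*$ are $\Delta$ and $\Delta_c$. The remaining vertices form a path from $\Delta^+$ to $(\Delta_c)^+$ along which $b$ is exchangeable.

\emph{Step 2. If $b$ is exchangeable in both $\Delta$ and $\Delta_a$, then $f_\Delta(b)=f_{\Delta_a}(b)$.}
If $m_\Delta(a,b)\leq1$, this is Lemma \ref{lem:transport}. Otherwise $b$ forms two sides of $Q_a$. These sides are opposite, for if they were adjacent, one of the two diagonals would make $b$ non-exchangeable. Since $N(S)\geq3$, we can attach a third triangle to $Q_a$ and obtain a $5$-gon $\Pi$ in which $b$ forms two non-adjacent sides. Then $b$ is exchangeable at all five vertices of $T(\Pi)$.

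Each edge of $T(\Pi)$ is a move in the quadrilateral left after cutting off one corner of $\Pi$. Only one corner is incident to neither copy of $b$, and it corresponds to the edge from $\Delta$ to $\Delta_a$. In each of the four other moves, the exchanged arc shares exactly one triangle with $b$. We conclude by applying Lemma \ref{lem:transport} along these four edges.
\end{proof}

\begin{corollary}\label{cor:propagate}
Suppose that $N(S)\geq3$ and that $f,g:T(S)\to T(S')$ are edge-preserving and collapse no square. Let $\Delta$ be a triangulation all of whose arcs are exchangeable. If $f$ and $g$ agree at $\Delta$ and at its neighbours, then $f=g$.
\end{corollary}

\begin{proof}
Consider the set of triangulations $\Theta$ such that $f(\Theta)=g(\Theta)$ and $\widetilde f=\widetilde g$ on all arcs of $\Theta$. It contains $\Delta$. Let $\Theta$ belong to it and let $a\in\Theta$ be exchangeable. Both $f(\Theta_a)$ and $g(\Theta_a)$ are obtained from $f(\Theta)$ by the move on $\widetilde f(a)$, so they are equal. Both $\widetilde f$ and $\widetilde g$ send the new arc of $\Theta_a$ to $f(\Theta_a)-f(\Theta)$. So $\Theta_a$ belongs to the set, and we conclude by connectedness.
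\end{proof}

Next we choose a convenient triangulation. Call $\Delta$ \emph{reduced} if the numbers of loops, of double edges and of $3$-cycles in $\Gamma(\Delta)$, taken in this order, are lexicographically minimal.

\begin{lemma}\label{lem:reduced}
Let $N(S)\geq4$ and let $\Delta$ be reduced.
\begin{enumerate}
\item The graph $\Gamma$ is simple.
\item Every $3$-cycle of $\Gamma$ has at least two vertices of valency three.
\item If $S$ has no boundary and $N(S)\geq6$, no two $3$-cycles share an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
The move on an edge $c=uv$ replaces $u$ and $v$ by two adjacent vertices, each of which inherits one of the other two sides of $u$ and one of the other two sides of $v$. This gives the following rule, for $k=1,2,3$. \emph{If $\Gamma$ has no cycle of length less than $k$, and $c$ lies on no cycle of length at most $k+1$, then $\Gamma(\Delta_c)$ has no cycle of length less than $k$, and its $k$-cycles are those of $\Gamma$ that avoid $u$ and $v$.} The condition on $c$ always holds for a bridge.

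(1) The edge adjacent to a loop is a bridge, and the move on it lowers the number of loops. So there are no loops. Suppose that $t_1$ and $t_2$ are joined by a double edge. One of them, say $t_2$, is joined by an edge $c$ to a third vertex $t_3$. If $c$ lies on no $3$-cycle, the move on $c$ lowers the number of double edges. Otherwise $t_3$ is adjacent to $t_1$ as well. As $N(S)\geq4$, it has a third edge, which is a bridge. The move on this bridge creates no double edge, and afterwards $c$ lies on no $3$-cycle. We then perform the move on $c$. In both cases minimality is contradicted.

(2) Otherwise exactly one edge leaves the $3$-cycle. It is a bridge, and the move on it lowers the number of $3$-cycles.

(3) Suppose that $tuv$ and $tuw$ are $3$-cycles. As $N(S)>4$, the vertices $v$ and $w$ are not adjacent, and the third edge $c$ at $v$ leads to a fifth vertex $x$. If $x$ is not adjacent to $w$, then $c$ lies on no cycle of length at most four, and the move on $c$ lowers the number of $3$-cycles. If $x$ is adjacent to $w$, the third edge at $x$ is a bridge. The move on this bridge creates no $3$-cycle and brings us back to the previous case.
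\end{proof}

The following lemma recovers an embedding from the adjacencies between arcs. It is a variant, for triangulated surfaces, of Whitney's theorem that a graph is usually determined by its line graph \cite{Whitney}.

\begin{lemma}\label{lem:rebuild}
Suppose that $N(S)\geq3$ and that $\Gamma(\Delta)$ is simple. Let $a\mapsto\bar a$ be an injection from $\Delta$ to the set of exchangeable arcs of a triangulation $\Delta'$ of $S'$, which preserves $m$ and sends stars to stars. Assume that every edge $b$ of $\Gamma(\Delta)$ whose two ends have valency at least two is the middle term of a fan or a zigzag whose image has the same type. Then there is a geometric map $g$ with $g(\Delta)=\Delta'$ and $g_\Delta(a)=\bar a$ for all $a\in\Delta$.
\end{lemma}

\begin{proof}
Let $t$ be a triangle of valency at least two. The images of the arcs bordering $t$ border a unique common triangle $h(t)$ of $\Delta'$. There is a unique affine isomorphism $t\to h(t)$ which sends each side $a$ that is an arc to the side $\bar a$.

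Let $b=tu$ join two such triangles, and let $(a,b,c)$ be given by the hypothesis, with $a$ at $t$ and $c$ at $u$. Since $(\bar a,\bar b,\bar c)$ is not a star, $h(t)$ and $h(u)$ are the two triangles along $\bar b$. The arcs $a$ and $c$ meet $b$ at the same endpoint exactly when the triple is a fan, and likewise for their images. So the two affine maps agree along $b$.

A triangle $t$ of valency one is attached along an arc $b$ to a triangle $u$ of valency at least two. We let $h(t)$ be the triangle other than $h(u)$ along $\bar b$, and we choose the affine map $t\to h(t)$ which agrees along $b$ with that of $u$.

We check that $h$ is injective. Adjacent triangles have distinct images. Suppose that $h(t)=h(t')$ with $t,t'$ distinct and not adjacent, and choose arcs $a$ at $t$ and $c$ at $t'$. Then $\bar a$ and $\bar c$ share a triangle, so $a$ and $c$ share a triangle $s$, which is adjacent to $t$. Hence $\bar a$ and $\bar c$ share the two triangles $h(t)$ and $h(s)$, whereas $m_\Delta(a,c)=1$. This is impossible.

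The affine maps therefore identify $S$ with one component of $S'$ cut along $\mu=\Delta'\setminus\{\bar a:a\in\Delta\}$, and the other components are triangles.
\end{proof}

For $N(S)\geq4$ and $\Delta$ reduced, let $X(\Delta)$ be the union of all the cycles $C_\Delta(a,b)$ and of the cycles $C_{\Delta_b}(a,c)$, where $(a,b,c)$ runs over the triples which are stars or satisfy $m_\Delta(a,c)=0$. These cycles are defined, by \eqref{eq:type} and because $\Gamma$ is simple.

\begin{proposition}\label{prop:local}
An edge-preserving map $f:X(\Delta)\to T(S')$ which is injective on each of these cycles is the restriction of a unique geometric map.
\end{proposition}

\begin{proof}
Put $\bar a=f_\Delta(a)$. By Lemmas \ref{lem:transport} and \ref{lem:type}, the map $a\mapsto\bar a$ is injective, preserves $m$, and preserves the type of each triple used in $X(\Delta)$.

Let $b=tu$ be an edge whose ends have valency at least two. We claim that there are disjoint edges $a$ at $t$ and $c$ at $u$, both different from $b$. If one of $t,u$ has valency three, this holds because $\Gamma$ is simple. If both have valency two, it holds by Lemma \ref{lem:reduced}(2). So Lemma \ref{lem:rebuild} applies, and gives a geometric map $g$ which agrees with $f$ at $\Delta$ and at its neighbours.

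By Lemma \ref{lem:cycles}, two edge-preserving maps which are injective on a square or a pentagon, and agree at three consecutive vertices, agree on the whole cycle. Thus $f=g$ on each $C_\Delta(a,b)$. In particular $f=g$ at $(\Delta_b)_a$, $\Delta_b$ and $(\Delta_b)_c$, hence on $C_{\Delta_b}(a,c)$. Uniqueness follows from Corollary \ref{cor:propagate}.
\end{proof}

Proposition \ref{prop:local} and Corollary \ref{cor:propagate} immediately give the following.

\begin{theorem}\label{th:squares}
If $N(S)\geq4$, then every edge-preserving map $T(S)\to T(S')$ which collapses no square is geometric. \qed
\end{theorem}

If $N(S)\geq5$, no square is collapsed, by Proposition \ref{prop:nocollapse}. This completes the proof of Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:small}}\label{sec:small}

A locally injective map collapses no square. In view of Theorems \ref{th:main} and \ref{th:squares}, it remains to treat the surfaces with three triangles, and to decide which surfaces with four triangles admit a map that collapses a square.

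There are eight surfaces with $N(S)=3$. Apart from the two in list (A), they are the $5$-gon; the annulus and the M\"obius band with three marked points, all on the boundary; and the three surfaces obtained from a $5$-gon by the gluings
\begin{equation}\label{eq:words}
aba^{-1}b^{-1}x,\qquad aba^{-1}bx,\qquad ababx,
\end{equation}
where the side $x$ is left free. These last three are a one-holed torus, a one-holed Klein bottle and a punctured M\"obius band, each with one marked point on the boundary. None of the eight graphs contains a square, so Corollary \ref{cor:propagate} applies to all edge-preserving maps.

\begin{proposition}\label{prop:three}
If $N(S)=3$ and $S$ is not in list {\rm(A)}, then every edge-preserving map $f:T(S)\to T(S')$ is geometric.
\end{proposition}

\begin{proof}
If $S$ is a $5$-gon, its image is a pentagon, that is, the triangulation graph of a $5$-gon in $S'$. The ten isomorphisms between the two cycles are induced by the ten identifications of the two polygons. So $f$ is induced by exactly one such identification.

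Next, glue three triangles in a cycle along arcs $a,b,c$. Say that $b$ is of zigzag type if $(a,b,c)$ is a zigzag, and similarly for $a$ and $c$. We obtain the M\"obius band by making all three arcs of zigzag type, and the annulus by making exactly two of them so. Let $\Delta$ be this triangulation. If $b$ is of zigzag type, the four cycles of Lemma \ref{lem:type} are pentagons. Hence the images of $a,b,c$ form a $3$-cycle of $\Gamma(f(\Delta))$, and arcs of zigzag type go to arcs of zigzag type. For the M\"obius band, all types are thus preserved.

For the annulus we must exclude that all three images are of zigzag type. The move on an arc of zigzag type in a $3$-cycle gives a new $3$-cycle, in which the new arc is of zigzag type and the other two arcs have changed type. So if $b$ is of zigzag type, $\Delta_b$ would have two arcs of zigzag type while the corresponding $3$-cycle in $f(\Delta_b)$ would have only one. This contradicts the previous paragraph applied to $\Delta_b$. For both surfaces, Lemma \ref{lem:rebuild} and Corollary \ref{cor:propagate} now show that $f$ is geometric.

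Finally, let $S$ be obtained from a $5$-gon $\Pi$ by one of the gluings \eqref{eq:words}, and let $\Delta\in T(\Pi)$. All arcs of $\Delta$ are exchangeable in $S$. The restriction of $f$ to $T(\Pi)$ is induced by a unique identification $h$ of $\Pi$ with a $5$-gon in $S'$. Gluing only the sides $a$, or only the sides $b$, gives the annulus or the M\"obius band just treated. So $f$ is geometric on $T_{\{b\}}$ and on $T_{\{a\}}$. By uniqueness, both of these geometric maps are induced by $h$, which therefore respects both gluings. The resulting geometric map of $T(S)$ agrees with $f$ at $\Delta$ and its neighbours, and we apply Corollary \ref{cor:propagate}.
\end{proof}

\begin{proposition}\label{prop:A}
Let $S$ be in list {\rm(A)} and let $A$ be the annulus with two marked points on each boundary component. There is an injective edge-preserving map $T(S)\to T(A)$, and no such map is geometric.
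\end{proposition}

\begin{proof}
No map is geometric, since $S$ has a puncture and $A$ has none. The punctured triangle is obtained by cutting the twice-punctured monogon $M$ along an arc, so it suffices to embed $T(M)$ in $T(A)$.

We use the following results of Fomin, Shapiro and Thurston \cite[Section 7]{FST}, valid for oriented surfaces with non-empty boundary. The graph $T(S)$ is a subgraph of the graph of tagged triangulations, and is equal to it if $S$ has no punctures. The graph of tagged triangulations is isomorphic to the exchange graph of the cluster algebra defined by the signed adjacency quiver of any triangulation.

It remains to recall their observation that $M$ and $A$ have a common quiver. Triangulate $M$ by two arcs $b_1,b_2$ ending at one puncture, a loop $y$ around the other puncture, and the arc $z$ inside that loop. The quiver consists of the two paths $b_1\to y\to b_2$ and $b_1\to z\to b_2$. It is also the quiver of a cycle of four triangles in $A$ in which the two triangles based on each boundary component are consecutive.
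\end{proof}

We turn to surfaces with four triangles.

\begin{proposition}\label{prop:four}
If $N(S)=4$ and some edge-preserving map $f:T(S)\to T(S')$ collapses a square, then $S$ is in list {\rm(B)}.
\end{proposition}

\begin{proof}
The two quadrilaterals of the square cover $S$, so they have a common side. Thus $S$ is obtained from a $6$-gon $H$ by gluing some pairs of sides, and the square lies in $T(H)$. Number the vertices of $H$ by $\Z/6$, and let $F_i$ be the triangulation whose diagonals all issue from $i$. The triangulations of $H$ containing the long diagonal $\{i,i+3\}$ form a square $C_i$, with fan vertices $F_i$ and $F_{i+3}$. By Lemma \ref{lem:hexagon}, we may assume that $f(F_0)=f(F_3)$.

Let $Z$ be a zigzag vertex of $C_0$, with long diagonal $b$ and short diagonals $a,c$. Then $f_Z(a)=f_Z(c)$, and Lemma \ref{lem:transport} gives $f_{Z_b}(a)=f_{Z_b}(c)$. For the two choices of $Z$, the triangulation $Z_b$ is a zigzag vertex of $C_1$ and of $C_2$ respectively. Therefore
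\[f(F_i)=f(F_{i+3})\qquad\text{for all }i.\]

Let $e$ be an arc obtained by gluing two sides of $H$, and choose a long diagonal $\{i,i+3\}$ separating these sides. By Lemma \ref{lem:hexagon}, $F_i$ is a fan vertex of $C_i$ with respect to $e$ as well. The short diagonals of $F_i$ join vertices having the parity of $i$, so the gluing along $e$ preserves the parity of vertices. This leaves three possibilities: the sides are adjacent or opposite and are glued compatibly with an orientation of $H$, or they are separated by one side and are glued with a twist.

We exclude the last possibility. Let $e$ be formed by the sides $01$ and $23$, and let $b=14$. At each vertex of $C_1$, each of $b$ and $e$ shares exactly one triangle with each short diagonal. By Lemma \ref{lem:transport},
\[f_{F_1}(b)=f_{F_4}(b),\qquad f_{F_1}(e)=f_{F_4}(e).\]
We have $m_{F_4}(b,e)=1$, the common triangle being $401$. So these two arcs of $f(F_1)=f(F_4)$ are distinct and share exactly one triangle. On the other hand $m_{F_1}(b,e)=0$, and $(b,13,e)$ is a zigzag in $F_1$. Consider the square $C_{F_1}(b,e)$. The two neighbours of $F_1$ on it have distinct images, as we have just seen. The vertex $F_1$ and its opposite have distinct images by Lemma \ref{lem:hexagon}. So this square is not collapsed, and Lemma \ref{lem:transport} says that the two arcs share no triangle, a contradiction.

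Thus $S$ is obtained from $H$ by gluing, orientably, $j$ pairs of opposite sides and $k$ pairs of adjacent sides. For $j=0$ and $k=0,1,2,3$ we get the first four surfaces of list (B). For $k=0$ and $j=1,2,3$ we get the last three. The only other possibilities are $(j,k)=(1,1)$ and $(1,2)$, which give again the digon with two punctures and the sphere with four punctures.
\end{proof}

It remains to construct non-injective maps for the surfaces in list (B). Two constructions suffice. In both, the \emph{valency} of a puncture is the number of ends of arcs incident to it.

\begin{proposition}\label{prop:torus}
Let $S$ be the torus with two punctures, obtained by gluing the opposite sides of a regular hexagon $H$. There is an edge-preserving map $\rho:T(S)\to T(S)$ which is not injective on $T(H)$.
\end{proposition}

\begin{proof}
Call the punctures $p$ and $q$. The half-turn of $H$ induces the hyperelliptic involution $\iota$, which exchanges $p$ and $q$ and is central in the mapping class group \cite[Section 3.4]{FM}. Let $v(\Delta)$ be the valency of $p$. The two valencies add up to $12$. Define
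\[\rho(\Delta)=\Delta\quad\text{if }v(\Delta)\geq6,\qquad\rho(\Delta)=\iota(\Delta)\quad\text{if }v(\Delta)\leq6.\]

We check that $\iota(\Delta)=\Delta$ when $v(\Delta)=6$. Making all triangles equilateral gives a flat torus without cone points, and $\Delta$ lifts to the regular triangular tiling of the plane. A half-turn exchanging a lift of $p$ with a lift of $q$ preserves the tiling. It induces a hyperelliptic involution of $S$ which exchanges $p$ and $q$ and preserves $\Delta$. This involution is conjugate to $\iota$, hence isotopic to it. So $\rho$ is well defined.

To see that $\rho$ is edge-preserving, it suffices to show that no move takes $v$ from below $6$ to above $6$. A move changes $v$ by at most two. If it changes $v$ by two, the corners of its quadrilateral are alternately $p$ and $q$. The four sides of the quadrilateral are then distinct arcs. Indeed, gluing adjacent sides would produce a puncture occupying a single corner, and gluing opposite sides would identify $p$ with $q$. So at least four arcs join $p$ to $q$. There are at most four, because each triangle has at most two such sides. Hence $v$ is even, and the move does not pass from $5$ to $7$.

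Finally $\iota(F_0)=F_3$, so that $\rho(F_0)=\rho(F_3)$.
\end{proof}

Restricting $\rho$ to the triangulations containing some of the three arcs formed by the sides of $H$, we get non-injective maps for the hexagon and for the last three surfaces of list (B).

\begin{proposition}\label{prop:sphere}
Let $S$ be the sphere with four punctures. There is an edge-preserving map $\rho:T(S)\to T(S)$ which is not injective, and whose restrictions give non-injective maps for the digon with two punctures and for the quadrilateral with one puncture.
\end{proposition}

\begin{proof}
View $S$ as the quotient of the plane by the half-turns about the points of $\Z^2$. The integer translations induce a group $K\cong(\Z/2)^2$ which acts simply transitively on the punctures. An arc with distinct endpoints is the image of a segment $[x,x+v]$, with $x,v\in\Z^2$ and $v$ primitive. The translation by $v$ sends this segment to $[x+v,x+2v]$, which has the same image. So the element of $K$ exchanging two punctures fixes every arc that joins them.

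Name the punctures $p,q,r,s$ in any order, and let $b_1,b_2$ be disjoint arcs from $p$ to $q$ which together separate $r$ from $s$. Consider the following six types of triangulation.
\begin{center}
\begin{tabular}{lll}
Type & Description & Valencies of $p,q,r,s$\\ \hline
I & the edges of a tetrahedron & $3,3,3,3$\\
II & $b_1,b_2,pr,qr,ps,qs$ & $4,4,2,2$\\
III & II after the move on $qr$ & $6,3,1,2$\\
IV & III after the move on $ps$ & $5,5,1,1$\\
V & III after the move on $qs$ & $8,2,1,1$\\
VI & V after the move on $b_2$ & $9,1,1,1$
\end{tabular}
\end{center}
Every move takes type I to type II, and type VI to type V. The moves on $b_1$ and $b_2$ take types II, III, IV, V to types I, III, IV, VI respectively. The other moves take types II, IV and V to type III, and the move on the loop takes type III to type II. Together with the table, this accounts for all moves, so by connectedness the list of types is complete. One also reads off that two adjacent triangulations always have a common puncture of maximal valency.

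Let $p$ have maximal valency in $\Delta$. If $\Delta$ is of type III, IV, V or VI, put $\Delta^p=\Delta$. If $\Delta$ is of type II, let $\Delta^p$ be the triangulation of type V obtained by the moves on $qr$ and $qs$. If $\Delta$ is of type I, let $\Delta^p$ be the triangulation of type VI formed by $pq,pr,ps$ and the three loops at $p$ around these arcs.

If $\Delta$ and $\Theta$ are adjacent and $p$ has maximal valency in both, then $\Delta^p$ and $\Theta^p$ are adjacent. Only two cases need checking. If $\Delta$ is of type II and $\Theta$ is obtained by the move on $qr$, then $\Delta^p$ is obtained from $\Theta^p=\Theta$ by the move on $qs$. If $\Delta$ is of type II and $\Theta$ is obtained by the move on $b_2$, then $\Theta^p$ is obtained from $\Delta^p$ by the move on $b_2$.

Fix a puncture $p_0$, let $\sigma_p\in K$ send $p$ to $p_0$, and define
\[\rho(\Delta)=\sigma_p(\Delta^p),\]
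where $p$ has maximal valency in $\Delta$. Suppose that $q$ is another such puncture, and let $\tau\in K$ exchange $p$ and $q$. Then $\Delta$ is of type I, II or IV. In types II and IV, the element $\tau$ fixes $b_1$ and $b_2$ and exchanges $r$ and $s$, so it preserves $\Delta$. Type I reduces to type II by the move on $rs$. Thus $\tau(\Delta^p)=\Delta^q$ and $\sigma_q\tau=\sigma_p$, which shows that $\rho$ is well defined. It is edge-preserving by the previous paragraph.

If $\Delta$ is of type II, then $\Delta\neq\Delta^p$ and $\rho(\Delta)=\rho(\Delta^p)$. Both triangulations contain $b_1$ and $pr$. Cutting $S$ along $b_1$ gives the digon with two punctures, and cutting further along $pr$ gives the quadrilateral with one puncture.
\end{proof}

This completes the proof of Theorem \ref{th:small}.

\section{Proof of Theorem \ref{th:finite}}

The three assertions of the theorem are the three propositions below. We write $N=N(S)$.

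\begin{proposition}\label{prop:Y}
If $N\geq5$ and $\Delta$ is reduced, then $Y(\Delta)$ is rigid, has $O(N^2)$ vertices, and lies within distance $5$ of $\Delta$.
\end{proposition}

\begin{proof}
As $\Gamma$ has valency at most three, $Y(\Delta)$ is made of $O(N^2)$ prisms and $O(N)$ copies of the graph of the $7$-gon. A prism has diameter $3$. Two triangulations of a $7$-gon have together $16$ ends of diagonals, so some vertex carries at least three of them. Passing through the triangulation whose diagonals all issue from this vertex takes at most $8-3=5$ moves.

Every subtree of $\Gamma$ with at most four vertices extends to one with five, and a square through $\Delta$ whose quadrilaterals have no common side lies in a prism. Hence $X(\Delta)\subset Y(\Delta)$. Let $f:Y(\Delta)\to T(S')$ be edge-preserving. It is geometric, and so injective, on the graph of each $7$-gon, by Theorem \ref{th:main}. It collapses no square through $\Delta$, by Proposition \ref{prop:nocollapse}. So Proposition \ref{prop:local} gives a unique geometric map $g$ which agrees with $f$ on $X(\Delta)$.

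By Corollary \ref{cor:propagate}, $f=g$ on the graph of each $7$-gon. On a prism, $f$ and $g$ agree on the pentagon through $\Delta$ and at three consecutive vertices of the other pentagon, hence everywhere.
\end{proof}

\begin{proposition}
If $S$ has no boundary and $N\geq5$, then $T(S)$ has a rigid subgraph with $O(N^2)$ vertices in a ball of radius $3$.
\end{proposition}

\begin{proof}
Here $\Gamma$ is trivalent, so $N$ is even and $N\geq6$. The only simple trivalent graphs with six vertices are $K_{3,3}$ and the graph $R$ formed by two disjoint $3$-cycles joined by three edges, and any move turns $K_{3,3}$ into $R$. By Lemma \ref{lem:reduced}, we can therefore choose $\Delta$ so that $\Gamma$ is simple, no two of its $3$-cycles share an edge, and $\Gamma=R$ if $N=6$.

Let $W$ be the union of the cycles $C_\Delta(a,b)$, of the prisms through $\Delta$, and of the pentagons $C_{\Delta_b}(a,c)$ for the fans $(a,b,c)$ with $m_\Delta(a,c)=0$. It has $O(N^2)$ vertices and lies within distance $3$ of $\Delta$. Let $f:W\to T(S')$ be edge-preserving, and put $\bar a=f_\Delta(a)$.

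Suppose that $f$ collapses a square $C_\Delta(a,c)$. Delete the two ends of $c$ from $\Gamma$, and let $L$ be the component containing $a$. By Lemma \ref{lem:prism}, $C_\Delta(b,c)$ is collapsed for every edge $b$ of $L$, and $\bar c\in\{\bar b_1,\bar b_2\}$ for any two adjacent edges $b_1,b_2$ of $L$. Adjacent edges have distinct images, so $L$ cannot contain three pairwise adjacent edges. Thus $L$ is a path with $k\geq2$ vertices or a cycle with $k\geq4$ vertices.

The number of edges of $\Gamma$ leaving $L$ is respectively $k+2$ or $k$. It is at most four, since these edges lead to the ends of $c$. So it is exactly four, and $\Gamma$ has no vertices besides those of $L$ and $c$. As $N\geq6$, it follows that $\Gamma=R$ and that $L$ is a $4$-cycle. Such a cycle contains an edge $b$ of one of the $3$-cycles of $R$. Applying the same reasoning to the collapsed square $C_\Delta(c,b)$, we find that deleting the ends of $b$ leaves a $4$-cycle. This is false, since the other $3$-cycle survives.

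So no square through $\Delta$ is collapsed, and $a\mapsto\bar a$ is injective and preserves $m$. Suppose that the three edges at a vertex $t$ are not sent to a star. Their images then form a $3$-cycle, so any other edge adjacent to one of the three is adjacent to two of them. This forces $\Gamma=K_4$, contrary to $N\geq6$. Hence stars go to stars.

Every edge $b$ is the middle term of two fans, one at each endpoint of the arc $b$. Since $b$ lies on at most one $3$-cycle, one of these fans $(a,b,c)$ has $m_\Delta(a,c)=0$. Its image is a fan by Lemma \ref{lem:type}. Lemma \ref{lem:rebuild} now gives a geometric map which agrees with $f$ at $\Delta$ and at its neighbours. It agrees with $f$ on $W$ by Lemma \ref{lem:cycles}, as in the proofs of Propositions \ref{prop:local} and \ref{prop:Y}, and it is unique by Corollary \ref{cor:propagate}.
\end{proof}

\begin{proposition}
Suppose that $S$ has no boundary and that $N\geq5$. Every ball of radius $2$ in $T(S)$ admits an injective edge-preserving map to a graph $T(S')$ for which there is no geometric map $T(S)\to T(S')$.
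\end{proposition}

\begin{proof}
By Lemma \ref{lem:cycles}, the ball centred at $\Delta$ consists of the edges at $\Delta$, of the cycles $C_\Delta(a,b)$, which overlap only along those edges, and of some pendant vertices. There is one pendant vertex for each loop of $\Gamma$. For each double edge there are two, one or none, according as its two triangles form an annulus, a M\"obius band or a punctured digon. We reglue the triangles of $\Delta$, keeping the same dual graph, to obtain a surface $S'$.

Suppose that $S$ is orientable. Contracting the double edges of $\Gamma$ leaves a graph in which every vertex has valency at least two, and which therefore contains a cycle. So some edge of $\Gamma$ is neither a bridge nor part of a double edge. Reversing the gluing along this edge gives a non-orientable surface $S'$ and does not change the ball.

Suppose that $S$ is non-orientable. Orient the triangles, and reglue them compatibly with these orientations. Distinct double edges are disjoint, so the orientations can be chosen to make each double edge an annulus. Then $S'$ is orientable, and the new ball contains a copy of the old one.

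In both cases $S'$ is not homeomorphic to $S$. Since $S$ has no boundary, there is no geometric map $T(S)\to T(S')$.
\end{proof}

\end{document}
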